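\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate,booktabs,tabularx}
\usepackage[left=2.0cm, right=2.0cm, top=2.0cm, bottom=2.0cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Leb}{\mathscr{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\keywords{Asymmetric metric space; curvature-dimension condition; rigidity; tangent cone; Finsler manifold.}
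\subjclass[2020]{Primary 53C23, Secondary 53C24, 53C60, 49Q22}

\begin{document}

\title[Rigidity on asymmetric metric measure spaces]
{Rigidity on asymmetric metric measure spaces:\\ non-flat $\CD(0,n)$-tori, tangent cones and Finsler limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the basic rigidity and regularity theorems for nonnegative Ricci curvature break down under an arbitrarily small amount of asymmetry.
For every $n\ge2$, we construct an infinite-dimensional family of nowhere flat asymmetric $n$-tori satisfying $\CD(0,n)$.
They are non-branching, and all balls in their universal covers have exactly the Euclidean volume.
One of them has, at every point of a residual set of Hausdorff dimension $n$, infinitely many tangent cones, some of which are not metric cones.
All these tori are non-collapsed limits of smooth Finsler tori whose flag curvature and S-curvature tend to zero; thus Akbar-Zadeh's theorem is unstable.
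In the opposite direction, we prove that a symmetric periodic $\CD(0,2)$-metric on the plane, bi-Lipschitz equivalent to the Euclidean one, is isometric to a norm.
No smoothness or strict convexity is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Travel times in a current or on a slope depend on the direction of travel, and lead to distance functions with $d(x,x')\neq d(x',x)$.
Much of the theory of lower Ricci curvature bounds is insensitive to this lack of symmetry.
The curvature-dimension condition $\CD(K,N)$ of Lott--Villani \cite{LV} and Sturm \cite{St} characterizes weighted Ricci bounds on irreversible Finsler manifolds (see Ohta \cite{Oh}), and it is stable under convergence of asymmetric spaces (see Krist\'aly--Zhao \cite{KZ}).
Sobolev spaces, Laplacians and heat flows on such spaces were constructed by Krist\'aly--Ohta--Zhao \cite{KOZ}.
The pathologies exhibited in \cite{KOZ} come mainly from spaces of infinite reversibility, such as the Funk ball.

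The next question is what these spaces look like.
In the Riemannian setting the answer rests on rigidity.
A torus of nonnegative Ricci curvature is flat, and a volume cone is a metric cone.
From the stable forms of such statements, Colding \cite{Co} and Cheeger--Colding \cite{CC} developed the structure theory of non-collapsed limit spaces: every tangent cone is a metric cone, and the singular set has codimension at least two.
For $\RCD$-spaces we refer to De Philippis--Gigli \cite{DG1,DG2}, Gigli--Rigoni \cite{GR} and Mondello--Mondino--Perales \cite{MMP}.

In the Finsler world, normed spaces take the place of Euclidean space, and there is evidence for a parallel theory.
By Akbar-Zadeh's theorem \cite{AZ}, a closed Finsler manifold of zero flag curvature is locally a normed space, whether reversible or not.
Krist\'aly \cite{Kr} recently showed that equality in the sharp Sobolev inequality forces the radial flag curvature to vanish, and forces flatness in the Berwald case.
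For symmetric distances, Li \cite{Li} proved that non-collapsed $\CD(K,N)$-spaces are rectifiable (see also \cite{MMR,MR}).

The aim of this article is to show that, nevertheless, this rigidity theory has no asymmetric counterpart, however close the reversibility is to $1$.
Our model is explicit.
Write $x=(s,y)\in\R\times\R^{n-1}$, take $\kappa>0$ and a measurable map $g:\R\to\R^{n-1}$ that is small compared with $\kappa$, and put
\begin{equation}\label{eq:dg}
d_g(x,x'):=\kappa|s'-s|+\sqrt{|s'-s|^2+\biggl|y'-y-\int_{\min\{s,s'\}}^{\max\{s,s'\}}g(r)\,\dd r\biggr|^2}.
\end{equation}
A traveller crossing the level $s$ is pushed sideways by $g(s)$, and the push is the same on the way up and on the way down.
If $g$ is periodic, then $d_g$ descends to $\T^n=\R^n/\Z^n$.
For every $n\ge 2$ and $\Lambda>1$, we obtain in this way metrics that are $\Lambda$-bi-Lipschitz to the Euclidean one and have the following properties.

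\begin{enumerate}[\ \ $\bullet$]
\item The tori and their universal covers are non-branching and satisfy $\CD(0,n)$. Every forward or backward ball of the cover has the Euclidean volume (Theorem~\ref{th:CD}).

\item They include an infinite-dimensional family of pairwise non-isometric tori, no open subset of which is flat (Theorem~\ref{th:moduli}).

\item For a suitable $g$, all spaces of the family occur as tangent cones at every point of a residual set of Hausdorff dimension $n$. Some of them admit no dilation (Theorem~\ref{th:tangent}).

\item Every such torus is a uniform limit of smooth Finsler tori of reversibility less than $\Lambda$, whose flag curvature and S-curvature tend to zero (Theorem~\ref{th:smooth}).
\end{enumerate}

By the last statement, the phenomenon is already present in limits of Finsler manifolds with two-sided curvature bounds.
It is therefore not caused by a weakness of the synthetic definition.

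The tangent norms of $d_g$ have an edge, and one might suspect that this is the true cause.
In dimension two we show that the asymmetry is essential.
A symmetric periodic metric on $\R^2$, bi-Lipschitz to the Euclidean one and satisfying the Bishop--Gromov inequality, is isometric to a norm (Theorem~\ref{th:rigid}).
Here the tangent norms are arbitrary and depend only measurably on the point.
We do not prove the corresponding statement for $n\ge3$.
The following table compares the settings.

\begin{table}[htbp]
\centering\small
\begin{tabularx}{\textwidth}{>{\raggedright\arraybackslash}p{0.40\textwidth}XX}
\toprule
\textbf{Statement} & \textbf{Symmetric case} & \textbf{Reversibility $<\Lambda$}\\
\midrule
Periodic $\CD(0,n)$-metrics on $\R^n$ are flat
& True for $\RCD$; true for $n=2$ in the bi-Lipschitz class (Theorem~\ref{th:rigid})
& False (Theorems~\ref{th:CD}, \ref{th:moduli})\\
Non-collapsed tangent cones are metric cones & True for $\RCD$ & False (Theorem~\ref{th:tangent})\\
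Non-collapsed singular sets have dimension $\le n-1$ & True for $\RCD$ & False (Theorem~\ref{th:tangent})\\
Non-collapsed limits of almost flat tori are flat & True in the Riemannian case & False (Theorem~\ref{th:smooth})\\
\bottomrule
\end{tabularx}
\end{table}

Let us explain the mechanism.
The term $\kappa|s'-s|$ prevents a geodesic from changing its vertical direction.
Ascending geodesics are straight lines in one volume-preserving chart, and descending geodesics are straight lines in another.
An optimal transport then splits into two flat transports that never meet.
Consequently the curvature-dimension condition cannot detect the transition map between the charts, which may be any small Lipschitz shear.

Earlier counterexamples in the synthetic theory, due to Ketterer--Rajala \cite{KR}, Rajala \cite{Ra} and Magnabosco \cite{Ma}, use branching geodesics of the $\ell^\infty$-norm and a dimension parameter larger than the dimension of the space.
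Neither is present here.
Shen \cite{Sh} found non-flat Randers metrics with vanishing flag curvature and S-curvature, but they are incomplete.
The first half of the proof of Theorem~\ref{th:rigid} is a continuous form of the calibration argument of Burago--Ivanov \cite{BI2}.
Their result implies that passing to the stable norm does not increase the Busemann--Hausdorff area of a two-torus (see \cite{BI1,BG}, and \cite{IMV} for metric surfaces).
What we add is the analysis of equality.

\section{Preliminaries}

\subsection{Asymmetric metric spaces}

An \emph{asymmetric metric} on a set $X$ is a function $d:X\times X\to[0,\infty)$ that vanishes exactly on the diagonal and satisfies the triangle inequality.
Its \emph{reversibility} is $\sup_{x\ne x'}d(x,x')/d(x',x)$.
The forward and backward balls are $B^+_x(r)=\{d(x,\cdot)<r\}$ and $B^-_x(r)=\{d(\cdot,x)<r\}$.
A \emph{geodesic} is a curve $\gamma:[0,1]\to X$ with $d(\gamma(t),\gamma(t'))=(t'-t)\,d(\gamma(0),\gamma(1))$ for $t\le t'$.
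Norms are not required to be even.
An open set is \emph{flat} if it is isometric to an open subset of a normed space.
We write $|\cdot|$ for the Euclidean norm and $\omega_n$ for the volume of its unit ball.

All metrics below are locally bi-Lipschitz to the Euclidean one.
For such a metric $d$ on $\R^n$, a \emph{tangent cone} at $x$ is a locally uniform limit of $r_k^{-1}d(x+r_k\,\cdot,x+r_k\,\cdot)$ with $r_k\downarrow0$.
By the Arzel\`a--Ascoli theorem, these are the pointed Gromov--Hausdorff tangent cones, up to isometry.

\subsection{Finsler manifolds}

We refer to \cite{Obook,Shbook} for the following facts.
Let $F$ be a smooth, strongly convex Finsler metric with fundamental tensor $\mathsf g_v$ and geodesic equation $\ddot x+2\mathsf G(x,\dot x)=0$.
Along a geodesic, the linearized equation is
\begin{equation}\label{eq:jacobi}
\ddot\xi+2\mathsf N\dot\xi+\mathsf M\xi=0,\qquad \mathsf N=\partial_v\mathsf G,\quad \mathsf M=2\partial_x\mathsf G,
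\end{equation}
and Berwald's formula for the Riemann curvature reads
\begin{equation}\label{eq:berwald}
\mathsf R=\mathsf M-\dot{\mathsf N}-\mathsf N^2 .
\end{equation}
The operator $\mathsf R$ is $\mathsf g_v$-self-adjoint.
If $F(v)=1$, then the flag curvatures $\mathbf K$ with pole $v$ lie between its extreme eigenvalues.

For a constant multiple of the Lebesgue measure, the \emph{S-curvature} $\mathbf S$ is the derivative of $\frac12\log\det\mathsf g_{\dot x}$ along geodesics.
The \emph{weighted Ricci curvature} is
$\mathbf{Ric}_N=\mathbf{Ric}+\dot{\mathbf S}-\mathbf S^2/(N-n)$ for $N\in(n,\infty]$.

\subsection{Curvature-dimension condition}

Let $\mathcal{DC}_n$ be the class of continuous convex functions $U:[0,\infty)\to\R$ such that $U(0)=0$ and $r\mapsto r^nU(r^{-n})$ is convex.
It contains $r\log r$ and $-r^{1-1/N}$ for $N\ge n$.
Every $U\in\mathcal{DC}_n$ is superadditive:
\begin{equation}\label{eq:super}
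U(r)+U(r')\le U(r+r').
\end{equation}
For a compactly supported finite measure $\mu=\rho\m$, we put $\U(\mu):=\int U(\rho)\,\dd\m$.

\begin{definition}[$\CD(0,n)$]
We say that $(X,d,\m)$ satisfies $\CD(0,n)$ if, for all compactly supported probability measures $\mu_0,\mu_1\ll\m$, there is a probability measure on geodesics with the following properties.
Its endpoints form an optimal coupling of $(\mu_0,\mu_1)$ for the cost $d^2$, and its time-$t$ marginals satisfy $\mu_t\ll\m$ and
\begin{equation}\label{eq:CD}
\U(\mu_t)\le(1-t)\,\U(\mu_0)+t\,\U(\mu_1)\qquad\text{for all }U\in\mathcal{DC}_n,\ t\in[0,1].
\end{equation}
\end{definition}

We shall use the well-known flat case in the following form.

\begin{lemma}\label{lm:flat}
Let $\|\cdot\|$ be a strictly convex norm on $\R^n$, and let $\mu_0,\mu_1\ll\Leb^n$ be compactly supported measures of the same finite mass.
Then the optimal coupling $\pi$ for the cost $\|x'-x\|^2$ is unique.
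Its images $\mu_t$ under $(x,x')\mapsto(1-t)x+tx'$ are absolutely continuous and satisfy \eqref{eq:CD}.
\end{lemma}

\begin{proof}
Since $\mathcal{DC}_n$ is invariant under $U\mapsto U(c\,\cdot)$, we may assume that the mass is $1$.
Uniqueness holds for every strictly convex function of $x'-x$ (see \cite[Theorem~1.17]{Sa}).
For smooth strongly convex norms, \eqref{eq:CD} is contained in \cite{Oh}.
Approximate $\|\cdot\|$ by such norms.
Their optimal couplings converge to $\pi$ by uniqueness, and \eqref{eq:CD} passes to the limit because $\U$, extended to singular measures as in \cite{LV}, is weakly lower semi-continuous.

Finally, $\pi$ is a countable sum of optimal couplings whose marginals have bounded densities.
Applying \eqref{eq:CD} with $U(r)=r\log r$ to each of them gives $\mu_t\ll\Leb^n$.
\end{proof}

\section{Sheared spaces and the curvature-dimension condition}

Throughout, fix $n\ge2$, $\Lambda>1$ and $\kappa\in(0,1]$ with $1+2\kappa<\Lambda$.
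Put $\delta:=c_0\kappa$, where $c_0\in(0,1/8]$ is an absolute constant that will be chosen in Section~\ref{sc:smooth}.
Let
\[
\G:=\{g\in L^\infty(\R;\R^{n-1})\mid \|g\|_{L^\infty}\le\delta\},
\]
and let $\G_{\rm per}$ consist of its $1$-periodic elements.
For $\beta\in\R^{n-1}$ with $|\beta|\le\delta$, we set
\[
F_\beta(a,w):=\kappa|a|+\bigl|(a,w-|a|\beta)\bigr|,\qquad (a,w)\in\R\times\R^{n-1}.
\]
Let $\m$ be the multiple of $\Leb^n$ with $\m[\{F_0<1\}]=\omega_n$.

\begin{definition}[Sheared spaces]
For $g\in\G$, we put $X_g:=(\R^n,d_g,\m)$, with $d_g$ as in \eqref{eq:dg}.
If $g\in\G_{\rm per}$, then $d_g$ is $\Z^n$-invariant.
In this case $\T_g$ denotes the torus $\T^n$ with the quotient distance and the induced measure.
\end{definition}

\subsection{Geodesics}

Define
\[
\Psi_\pm(s,y):=\biggl(s,\ y\mp\int_0^sg(r)\,\dd r\biggr).
\]
These are bi-Lipschitz homeomorphisms of $\R^n$ that preserve $\m$, and \eqref{eq:dg} becomes
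\begin{equation}\label{eq:charts}
d_g(x,x')=F_0\bigl(\Psi_\pm(x')-\Psi_\pm(x)\bigr)\qquad\text{if }\pm(s'-s)\ge0 .
\end{equation}
With the same choice of sign, we set
\[
\gamma_{xx'}(t):=\Psi_\pm^{-1}\bigl((1-t)\Psi_\pm(x)+t\Psi_\pm(x')\bigr).
\]
When $s=s'$, both signs give the same curve.

\begin{lemma}\label{lm:geod}
For every $g\in\G$, we have the following.
\begin{enumerate}[{\rm (i)}]
\item\label{geod1} $d_g$ is an asymmetric metric, and $|x'-x|\le d_g(x,x')\le(1+2\kappa)|x'-x|$.
\item\label{geod2} $d_g(x,z)+d_g(z,x')=d_g(x,x')$ holds if and only if $z\in\gamma_{xx'}([0,1])$.
The curve $\gamma_{xx'}$ is the only geodesic from $x$ to $x'$, and two geodesics that agree on a non-degenerate interval coincide.
\item\label{geod3} Suppose that
\[
d_g(x,x')^2+d_g(z,z')^2\le d_g(x,z')^2+d_g(z,x')^2
\]
and that $\gamma_{xx'}(t)=\gamma_{zz'}(t)$ for some $t\in(0,1)$. Then $(x,x')=(z,z')$.
\end{enumerate}
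\end{lemma}

\begin{proof}
\eqref{geod1}
Write $d_g(x,x')=\kappa|s'-s|+|V(x,x')|$, where $V(x,x')$ is the difference appearing in \eqref{eq:charts}.
The two bounds follow from $|V(x,x')-(x'-x)|\le\delta|s'-s|$.

Given $x_0,x_1,x_2$, put $V_{ij}:=V(x_i,x_j)$.
Let $J$ be the interval between $s_1$ and the nearest point of the segment with endpoints $s_0,s_2$.
Then
\[
|s_1-s_0|+|s_2-s_1|-|s_2-s_0|=2|J|,\qquad V_{02}=V_{01}+V_{12}+\Bigl(0,\,2\int_Jg\Bigr).
\]
Hence,
\begin{equation}\label{eq:triangle}
d_g(x_0,x_1)+d_g(x_1,x_2)-d_g(x_0,x_2)\ge2(\kappa-\delta)|J|+\bigl(|V_{01}|+|V_{12}|-|V_{01}+V_{12}|\bigr)\ge0 .
\end{equation}

\eqref{geod2}
By \eqref{eq:charts}, $\gamma_{xx'}$ is a geodesic.
If the left-hand side of \eqref{eq:triangle} vanishes, then $s_1$ lies between $s_0$ and $s_2$, so that the three distances are computed in one chart.
Equality in the Euclidean triangle inequality then puts $x_1$ on $\gamma_{x_0x_2}$.
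This also gives uniqueness.
A non-degenerate piece of $\gamma_{xx'}$ determines the sign of $s'-s$, and hence the whole affine curve in the corresponding chart.

\eqref{geod3}
Put $L:=d_g(x,x')$ and $L':=d_g(z,z')$.
Passing through the common point, we find $d_g(x,z')\le tL+(1-t)L'$ and $d_g(z,x')\le tL'+(1-t)L$.
The squares of the right-hand sides add up to $L^2+L'^2-2t(1-t)(L-L')^2$.
Thus $L=L'=d_g(x,z')$.
By \eqref{geod2}, $\gamma_{xz'}$ agrees with $\gamma_{xx'}$ on $[0,t]$ and with $\gamma_{zz'}$ on $[t,1]$.
Therefore the three geodesics coincide.
\end{proof}

\subsection{Convexity of the entropy}

\begin{theorem}\label{th:CD}
For every $g\in\G$, the space $X_g$ is non-branching, has reversibility less than $\Lambda$, satisfies $\CD(0,n)$, and
\begin{equation}\label{eq:balls}
\m[B_x^+(r)]=\m[B_x^-(r)]=\omega_nr^n\qquad\text{for all }x\in\R^n,\ r>0 .
\end{equation}
If $g\in\G_{\rm per}$, then $\T_g$ is also a non-branching $\CD(0,n)$-space of reversibility less than $\Lambda$.
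\end{theorem}

\begin{proof}
The statements on branching and reversibility follow from Lemma~\ref{lm:geod}, since geodesics of $\T_g$ lift to geodesics of $X_g$.
By \eqref{eq:charts}, the parts of a ball above and below its center are mapped by measure-preserving charts onto translates of the two halves of $\{F_0<r\}$.
This proves \eqref{eq:balls}.

We prove $\CD(0,n)$ for $M=\R^n/\Gamma$, where $\Gamma=\{0\}$ or $\Gamma=\Z^n$.
Let $\bar\pi$ be an optimal coupling of compactly supported probability measures $\mu_0,\mu_1\ll\m$ on $M$.

\smallskip
\textbf{Step 1.}
We lift the coupling.
To each pair in the support of $\bar\pi$ we assign, in a Borel way, a lift $(x,x')$ that realizes the distance and has $x$ in the standard fundamental domain.
Let $\Sigma$ be the bounded Borel set of these lifts, and let $\pi$ be the image of $\bar\pi$.
Since the projection does not increase distances, $\pi$ is optimal for $d_g^2$.

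The support of $\bar\pi$ is cyclically monotone.
Hence the inequality in Lemma~\ref{lm:geod}\eqref{geod3} holds for $(x,x')$ and $(z+k,z'+k)$ whenever $(x,x'),(z,z')\in\Sigma$ and $k\in\Gamma$.
Therefore, for each $t\in(0,1)$,
\begin{equation}\label{eq:inj}
\Sigma\ni(x,x')\longmapsto\gamma_{xx'}(t)\bmod\Gamma\qquad\text{is injective.}
\end{equation}

\smallskip
\textbf{Step 2.}
Let $\pi^+$ and $\pi^-$ be the restrictions of $\pi$ to $\{s\le s'\}$ and $\{s>s'\}$.
Both are optimal for $d_g^2$.
Consider the strictly convex norms
\[
\|(a,w)\|_\pm:=F_0(a,w)+\kappa\max\{\mp a,0\}.
\]
The increments of $\Psi_+$ and $\Psi_-$ between two points differ by at most $2\delta|s'-s|\le\kappa|s'-s|$.
Thus \eqref{eq:charts} yields
\[
d_g(x,x')\le\|\Psi_\pm(x')-\Psi_\pm(x)\|_\pm\qquad\text{for all }x,x'\in\R^n,
\]
with equality $\pi^\pm$-almost everywhere.
It follows that $(\Psi_\pm\times\Psi_\pm)_\sharp\pi^\pm$ is optimal for $\|\cdot\|_\pm^2$.

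Let $\nu^\pm_t$ be the image of $\pi^\pm$ under $(x,x')\mapsto\gamma_{xx'}(t)$.
As $\Psi_\pm$ preserves $\m$, Lemma~\ref{lm:flat} gives $\nu_t^\pm\ll\m$ and
\begin{equation}\label{eq:halves}
\U(\nu_t^\pm)\le(1-t)\,\U(\nu_0^\pm)+t\,\U(\nu_1^\pm).
\end{equation}

\smallskip
\textbf{Step 3.}
Let $\mu_t$ be the projection of $\nu_t^++\nu_t^-$ to $M$.
For $t\in(0,1)$, \eqref{eq:inj} shows that $\nu_t^+$ and $\nu_t^-$ are concentrated on disjoint Borel sets whose union projects injectively.
Hence $\U(\mu_t)=\U(\nu_t^+)+\U(\nu_t^-)$.
For $i=0,1$, the density of $\mu_i$ is a finite sum of translates of the densities of $\nu_i^\pm$.
Thus \eqref{eq:super} gives $\U(\nu_i^+)+\U(\nu_i^-)\le\U(\mu_i)$.
Adding the two inequalities in \eqref{eq:halves}, we obtain \eqref{eq:CD}.
\end{proof}

\begin{remark}
The proof uses only the strict convexity of the Euclidean norm in \eqref{eq:dg}.
It gives $\CD(0,n)$ for any strictly convex norm $\|\cdot\|$ in its place, provided that $\|(0,\pm g)\|\le\kappa/8$.
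Hence the same deformation is available arbitrarily near every normed torus.
\end{remark}

\subsection{Non-flatness}

We now show that no change of coordinates removes $g$.

\begin{lemma}\label{lm:norms}
If $F_\beta=F_{\beta'}\circ L$ for an invertible linear map $L$, then $|\beta|=|\beta'|$ and $|\det L|=1$.
\end{lemma}

\begin{proof}
Since $|\beta|<\kappa$, the function $F_\beta$ fails to be differentiable exactly on $\{a=0\}$.
Thus $L(a,w)=(\lambda a,Ow+ab)$ for some $\lambda\neq0$, $b\in\R^{n-1}$ and an invertible matrix $O$.
On the half-space $\{\pm a>0\}$, we have
\[
|(a,w\mp a\beta)|-\bigl|(\lambda a,Ow+ab\mp|\lambda|a\beta')\bigr|=\pm\kappa(|\lambda|-1)a .
\]
By analyticity, this identity extends to the connected set $\R^n\setminus\{0\}$.
The left-hand side is even and the right-hand side is odd, so both vanish.
Therefore $|\lambda|=1$, $O$ is orthogonal, and $\mp O\beta=b\mp\beta'$ for both signs.
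It follows that $b=0$ and $O\beta=\beta'$.
\end{proof}

We regard $|g|$ as a function on $\R^n$ that depends only on $s$.

\begin{proposition}\label{pr:invariant}
Let $g,h\in\G$.
\begin{enumerate}[{\rm (i)}]
\item\label{inv1} Let $\Phi$ be a bijection between open subsets of $\R^n$ with $d_h(\Phi(x),\Phi(x'))=\lambda\,d_g(x,x')$ for some $\lambda>0$.
Then $|h|\circ\Phi=|g|$ and $|\det\dd\Phi|=\lambda^n$ almost everywhere.
\item\label{inv2} On a flat open subset of $X_g$, the function $|g|$ is almost everywhere constant.
\end{enumerate}
\end{proposition}

\begin{proof}
If $s$ is a Lebesgue point of $g$, then $d_g(x,x+v)=F_{g(s)}(v)+o(|v|)$.
In \eqref{inv1}, $\Phi$ is bi-Lipschitz.
Hence, at almost every $x$, it has an invertible differential, and the first coordinates $s$ of $x$ and $\tilde s$ of $\Phi(x)$ are Lebesgue points of $g$ and $h$.
At such a point $F_{g(s)}=F_{h(\tilde s)}\circ(\lambda^{-1}\dd\Phi_x)$, and Lemma~\ref{lm:norms} applies.
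In \eqref{inv2}, the same argument shows that almost all the norms $F_{g(s)}$ are linearly isometric to a fixed one.
\end{proof}

\begin{theorem}[Non-flat $\CD(0,n)$-tori]\label{th:moduli}
Fix a unit vector $e\in\R^{n-1}$.
Let $f$ range over the continuous, even, $1$-periodic functions $\R\to[0,\delta]$ that decrease strictly on $[0,1/2]$.
Then the $\CD(0,n)$-tori $\T_{fe}$ are pairwise non-isometric, and none of them has a nonempty flat open subset.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:invariant}\eqref{inv1}, an isometry $\T_{fe}\to\T_{\tilde fe}$ preserves the measure and carries $f$ to $\tilde f$.
Thus $f$ and $\tilde f$ have the same distribution, and monotonicity forces $f=\tilde f$.
The last assertion follows from Proposition~\ref{pr:invariant}\eqref{inv2}.
\end{proof}

\section{Tangent cones}

Theorem~\ref{th:CD} imposes no regularity on $g$, and we now exploit this freedom.
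Endow $\G$ with the weak-$*$ topology, which is compact and metrizable.
If $g_k\to h$ in $\G$, then the primitives converge locally uniformly, and so $d_{g_k}\to d_h$ locally uniformly.
Moreover, for $x=(s,y)$,
\[
r^{-1}d_g(x+r\,\cdot\,,x+r\,\cdot)=d_{g(s+r\,\cdot)} .
\]
Hence the tangent cones of $X_g$ at $x$ are the spaces $X_h$, where $h$ is a limit point of $g(s+r\,\cdot)$ as $r\downarrow0$.
In particular, almost every point has a unique tangent cone, which is a normed space.
The next theorem shows how little can be said about the remaining points.
Its proof is modelled on the familiar constructions of functions with universal blow-ups (cf.\ Buczolich \cite{Bu}).

\begin{theorem}[A singular set of full dimension]\label{th:tangent}
There are $g\in\G_{\rm per}$ and a dense $G_\delta$-set $\mathcal S\subset\T_g$ of Hausdorff dimension $n$ such that every $X_h$, $h\in\G$, is a tangent cone at every point of $\mathcal S$.
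In particular, at each point of $\mathcal S$,
\begin{enumerate}[{\rm (i)}]
\item\label{tan1} there are uncountably many pairwise non-isometric tangent cones;
\item\label{tan2} some tangent cone admits no similarity of ratio different from $1$, and hence is not a metric cone.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1.}
We construct $g$.
Take a countable dense set $\mathscr D\subset\G$ and a sequence $(h_k)_{k\ge1}$ in $\mathscr D$ in which every element occurs infinitely often.
Put
\[
q_k:=2^{(k+3)!},\qquad r_k:=\frac{4^{-k}}{kq_k},\qquad I_{k,i}:=\Bigl[\frac i{q_k}-kr_k,\ \frac i{q_k}+kr_k\Bigr]\quad(i\in\Z).
\]
Starting from $g_0=0$, define $g_k(s):=h_k((s-i/q_k)/r_k)$ on each $I_{k,i}$, and $g_k:=g_{k-1}$ elsewhere.
The $k$-th step changes a set of measure at most $2\cdot4^{-k}$ per period.
Hence $g_k$ stabilizes almost everywhere to some $g\in\G_{\rm per}$.

For $j>k$ we have $q_j|I_{k,i}|\ge1$, so at most $3q_j|I_{k,i}|$ intervals of level $j$ meet $I_{k,i}$.
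Thus the later steps change at most a proportion $\sum_{j>k}6\cdot4^{-j}=2\cdot4^{-k}$ of $I_{k,i}$.
After rescaling, this reads
\begin{equation}\label{eq:profile}
\Leb^1\bigl[\{t\in[-k,k]\mid g(i/q_k+r_kt)\neq h_k(t)\}\bigr]\le4k\,4^{-k}.
\end{equation}

\smallskip
\textbf{Step 2.}
Put $l_k:=r_k/k$, let $O_k$ be the open $l_k$-neighborhood of $q_k^{-1}\Z$, and set
\[
E:=\bigcap_{h\in\mathscr D}\ \bigcap_{j\ge1}\ \bigcup_{k\ge j,\ h_k=h}O_k .
\]
By Baire's theorem, $E$ is a dense periodic $G_\delta$-set.
For $s\in E$ and $h\in\mathscr D$, there are infinitely many $k$ such that $h_k=h$ and $|s-i/q_k|<r_k/k$ for some $i$.
By \eqref{eq:profile}, $g(s+r_k\,\cdot)\to h$ along these $k$.
Since the set of limit points is closed, it is all of $\G$.
We take $\mathcal S:=(E\times\R^{n-1})/\Z^n$.

\smallskip
\textbf{Step 3.}
The set $E$ contains $\bigcap_kO_k$.
Consider the closed intervals of length $l_k$ centered at $q_k^{-1}\Z$.
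Each interval of level $k-1$ contains at least $m_k:=\lceil q_kl_{k-1}/2\rceil$ intervals of level $k$, separated by gaps of length at least $\varepsilon_k:=1/(2q_k)$.
The standard estimate for such Cantor sets \cite[Example~4.6]{Fa} gives
\[
\dim_HE\ge\liminf_{k\to\infty}\frac{\log(m_2\cdots m_{k-1})}{-\log(m_k\varepsilon_k)}
\ge\liminf_{k\to\infty}\frac{\log(q_{k-1}l_{k-2}/2)}{-\log(l_{k-1}/4)}=1 .
\]
Therefore $\dim_H\mathcal S=n$.

\smallskip
\textbf{Step 4.}
By Proposition~\ref{pr:invariant}, constant maps $h$ of different lengths give non-isometric spaces.
This proves \eqref{tan1}.
For \eqref{tan2}, let $h$ be a nonzero constant on $[0,1]$ and vanish elsewhere.
By Proposition~\ref{pr:invariant}\eqref{inv1}, a similarity of $X_h$ onto itself preserves the essential support $[0,1]\times\R^{n-1}$ of $|h|$.
The supremum of the radii of forward balls contained in this slab is positive and finite.
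Hence the ratio is $1$.
\end{proof}

\section{Approximation by almost flat Finsler manifolds}\label{sc:smooth}

\begin{theorem}[Instability of Akbar-Zadeh's theorem]\label{th:smooth}
For every $g\in\G_{\rm per}$, there are smooth, strongly convex Finsler metrics on $\T^n$ of reversibility less than $\Lambda$ whose distances converge uniformly to that of $\T_g$, and for which
\[
\sup|\mathbf K|\to0,\qquad \sup|\mathbf S|\to0,\qquad\sup|\dot{\mathbf S}|\to0 .
\]
Here the suprema are taken over unit vectors, and the measure is $\m$.
In particular, $\sup|\mathbf{Ric}_N|\to0$ for every $N\in(n,\infty]$.
\end{theorem}

The edge of the unit ball of $F_\beta$ corresponds to a cylindrical band in the dual unit sphere.
We interpolate between the two charts inside this band.
After the band is made slightly convex, the covectors in it move very slowly, and this keeps the curvature small.

\begin{proof}
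Mollifying $g$ changes its primitive, and hence $d_g$, by a uniformly small amount.
By a diagonal argument, we may thus assume that $g$ is smooth.
Then $d_g$ is the length distance of the continuous field of norms $F_{g(s)}$.

\smallskip
\textbf{Step 1.}
We compute the dual norm.
Write covectors as $p=(\sigma,\eta)\in\R\times\R^{n-1}$.
The dual norm $H$ of $F_0$ has the unit ball
\[
\bigl\{|\eta|\le1,\ |\sigma|\le\kappa+\sqrt{1-|\eta|^2}\bigr\}.
\]
Thus $H=|\eta|$ on $\{|\sigma|\le\kappa|\eta|\}$, and $H$ is smooth away from the cone $\{|\sigma|=\kappa|\eta|\}$.
The substitution $w\mapsto w+|a|\beta$ shows that the dual norm of $F_\beta$ is
$H(\max\{|\sigma|+\langle\beta,\eta\rangle,0\},\eta)$.

Fix a smooth function $\chi:\R\to[-1,1]$ with $\chi(t)=\sgn t$ for $|t|\ge1/4$.
For $p\ne0$, define
\[
\zeta(s,p):=\chi\Bigl(\frac{\sigma}{\kappa|\eta|}\Bigr)\langle g(s),\eta\rangle,\qquad T_s(p):=(\sigma+\zeta(s,p),\eta),
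\]
where $\zeta=0$ if $\eta=0$.
These maps are smooth and positively $1$-homogeneous in $p$.
We have
\begin{equation}\label{eq:dual}
F_{g(s)}^*=H\circ T_s .
\end{equation}
Indeed, if $|\sigma|\ge\kappa|\eta|/4$, then $|\sigma+\zeta|=|\sigma|+\langle g(s),\eta\rangle$ because $\delta\le\kappa/8$.
Otherwise both sides of \eqref{eq:dual} equal $|\eta|$.

\smallskip
\textbf{Step 2.}
We define the metrics.
For $j\ge2$, let $\varphi_j$ be a smooth probability density supported in $[1-1/j,1]$, and put
\[
H_j(\sigma,\eta):=\int H(\lambda\sigma,\eta)\varphi_j(\lambda)\,\dd\lambda .
\]
This is a norm, it equals $|\eta|$ on $\{|\sigma|\le\kappa|\eta|\}$, and $H_j/H\to1$ uniformly.
It is smooth away from the origin.
This is clear near $\sigma=0$ and near $\eta=0$; elsewhere, $H_j/|\eta|$ is a multiplicative convolution in the variable $\sigma/|\eta|$.
For $\varepsilon\in(0,1]$, consider the Hamiltonian
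\[
\mathcal E(s,p):=\frac12H_j\bigl(T_s(p)\bigr)^2+\varepsilon Q(s,p),\qquad Q(s,p):=\frac12|T_s(p)|^2 .
\]
We cover $\{p\neq0\}$ by the open cones
\[
\Omega_\pm:=\{\pm\sigma>\kappa|\eta|/4\},\qquad \Omega_0:=\{|\sigma|<\kappa|\eta|/2\}.
\]

On $\Omega_\pm$, the covector $T_s(p)=(\sigma\pm\langle g(s),\eta\rangle,\eta)$ is just $p$ written in the chart $\Psi_\pm$.
In this chart, $\mathcal E$ is the strongly convex, translation invariant Hamiltonian $(H_j^2+\varepsilon|\cdot|^2)/2$.

On $\Omega_0$ we have $|\sigma+\zeta|\le\kappa|\eta|$, and hence
\begin{equation}\label{eq:slow}
\mathcal E=\frac12|\eta|^2+\varepsilon Q .
\end{equation}
At points of $\Omega_0$ with $|\eta|=1$, we have $|\zeta_p|\le C\delta/\kappa$ and $|\zeta_{pp}|\le C\delta/\kappa^2$, where $C$ depends only on $\chi$.
Let $A_0$ be the orthogonal projection onto the $\eta$-variables and $e_1:=(1,0,\ldots,0)$.
Then
\[
Q_{pp}=A_0+(e_1+\zeta_p)\otimes(e_1+\zeta_p)+(\sigma+\zeta)\zeta_{pp}
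\]
differs from the identity by at most an absolute multiple of $\delta/\kappa=c_0$.
We fix $c_0$ so small that $Q_{pp}\ge1/2$ on $\Omega_0$.

Thus $\mathcal E$ is positive, smooth and positively $2$-homogeneous, and $\mathcal E_{pp}>0$ everywhere.
Its Legendre transform is $F^2/2$ for a smooth, strongly convex Finsler metric $F=F^{j,\varepsilon}$ on $\T^n$.

\smallskip
\textbf{Step 3.}
We estimate the curvature.
Since $\Psi_\pm$ preserves the measure, $\mathbf K$, $\mathbf S$ and $\dot{\mathbf S}$ vanish at the vectors dual to $\Omega_\pm$.

Consider now $\Omega_0\cap\{\mathcal E=1/2\}$.
There $(s,p)$ ranges over a subset of a compact set in $(\R/\Z)\times(\R^n\setminus\{0\})$ that does not depend on $\varepsilon$ or $j$.
By \eqref{eq:slow}, Hamilton's equations give
\[
\dot s=\varepsilon Q_\sigma,\qquad\dot\sigma=-\varepsilon Q_s,\qquad\dot\eta=0 .
\]
Hence each time derivative of a smooth function of $(s,p)$ produces a factor $\varepsilon$.
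The second derivatives of $\mathcal E$ are
\[
A:=\mathcal E_{pp}=A_0+\varepsilon Q_{pp},\qquad
B:=\mathcal E_{px}=\varepsilon\,Q_{ps}\,e_1^{\mathsf T},\qquad
D:=\mathcal E_{xx}=\varepsilon\,Q_{ss}\,e_1e_1^{\mathsf T}.
\]
The linearized system is $\dot\xi=B\xi+A\varpi$, $\dot\varpi=-D\xi-B^{\mathsf T}\varpi$.
Eliminating $\varpi$, we obtain \eqref{eq:jacobi} with
\[
2\mathsf N=P-B,\qquad \mathsf M=AD-\dot B-PB,\qquad P:=(AB^{\mathsf T}-\dot A)A^{-1}.
\]

The key point is that $A_0e_1=0$, so that $Ae_1=\varepsilon Q_{pp}e_1$.
Therefore $AB^{\mathsf T}$, $AD$, $\dot A$ and $\dot B$ are $O(\varepsilon^2)$, and their time derivatives are $O(\varepsilon^3)$.
Since $A\ge\varepsilon/2$, we also have
\[
A^{-1}=O(\varepsilon^{-1}),\qquad \frac{\dd}{\dd t}A^{-1}=-A^{-1}\dot AA^{-1}=O(1).
\]
It follows that $P=O(\varepsilon)$ and $\dot P=O(\varepsilon^2)$.
Thus $\mathsf N=O(\varepsilon)$, while $\dot{\mathsf N}$ and $\mathsf M$ are $O(\varepsilon^2)$.
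By \eqref{eq:berwald}, the entries of $\mathsf R$, and hence its eigenvalues, are $O(\varepsilon^2)$.
As the fundamental tensor is $A^{-1}$, we conclude that
\[
\mathbf K=O(\varepsilon^2),\qquad \mathbf S=-\frac12\tr(A^{-1}\dot A)=O(\varepsilon),\qquad\dot{\mathbf S}=O(\varepsilon^2).
\]

\smallskip
\textbf{Step 4.}
Let $j\to\infty$ and $\varepsilon\to0$.
By \eqref{eq:dual}, $\sqrt{2\mathcal E}/F^*_{g(s)}\to1$ uniformly, and hence $F^{j,\varepsilon}/F_{g(s)}\to1$ uniformly.
This gives the convergence of the distances.
Since $|v|\le F_{g(s)}(v)\le(1+2\kappa)|v|$, the reversibility is eventually less than $\Lambda$.
\end{proof}

\begin{remark}
The theorem applies in particular to the torus of Theorem~\ref{th:tangent}.
Thus a non-collapsed limit of closed Finsler manifolds with bounded reversibility, flag curvature and S-curvature may have a singular set of full Hausdorff dimension.
What degenerates along the sequence is the fundamental tensor $A^{-1}$, which has an eigenvalue of order $1/\varepsilon$.
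\end{remark}

\section{Rigidity in the symmetric case}

In this section, $|K|$ denotes the Lebesgue measure of a set $K\subset\R^2$.

\begin{theorem}[Symmetric periodic planes are flat]\label{th:rigid}
Let $d$ be a symmetric $\Z^2$-invariant metric on $\R^2$ that is bi-Lipschitz equivalent to the Euclidean one.
Let $\m$ be a nonzero $\Z^2$-invariant Radon measure such that $r\mapsto\m[B_x(r)]/r^2$ is non-increasing for every $x\in\R^2$.
Then there is an isometry from $(\R^2,d)$ onto a normed plane that takes $\m$ to a multiple of $\Leb^2$.
\end{theorem}

The monotonicity assumption is the Bishop--Gromov inequality.
It holds under $\CD(0,2)$ when $\m$ has full support (see \cite{LV,St}).
Apart from symmetry, the planes $X_{fe}$ of Theorem~\ref{th:moduli} satisfy all the hypotheses.

\subsection{A Wirtinger inequality}

Let $K$ be a planar convex body with $K=-K$ and nonempty interior.
We call a Lipschitz map $b:\R\to\partial K$ an \emph{area parametrization} of speed $\lambda>0$ and half-period $\alpha$ if
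\[
\det(b,b')=\lambda\ \text{ a.e.},\qquad \lambda\alpha=|K|.
\]
Then $b(\theta+\alpha)=-b(\theta)$, and $b$ runs once through half of $\partial K$ on each interval of length $\alpha$.
We take $b'$ to be the right derivative.

The covector $\lambda^{-1}\det(\cdot,b'(\theta))$ supports $K$ at $b(\theta)$ and moves monotonically along the boundary of the polar body.
Hence $b'$ is right-continuous and has locally bounded variation.
Differentiating $\det(b,b')=\lambda$, we find
\begin{equation}\label{eq:hill}
b''=-b\,\mu_b
\end{equation}
for an $\alpha$-periodic measure $\mu_b$, which is nonnegative by convexity.
The next lemma is a classical form of Minkowski's inequality.

\begin{lemma}\label{lm:wirt}
For every Lipschitz function $f$ with $f(\theta+\alpha)=-f(\theta)$, we have
\[
\mathcal Q_b(f):=\int_0^\alpha f'^2\,\dd\theta-\int_{[0,\alpha)}f^2\,\dd\mu_b\ge0 .
\]
Equality holds if and only if $f$ is a linear function of $b$.
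In particular, $\mu_b[[0,\alpha)]\le\pi^2/\alpha$.
\end{lemma}

\begin{proof}
Choose a zero $\theta_0$ of $f$ and put $z:=\det(b(\theta_0),b)$.
Then $z$ is positive on $I:=(\theta_0,\theta_0+\alpha)$, vanishes to first order at the endpoints, and satisfies $z''=-z\mu_b$.
Thus $\phi:=f/z$ is bounded on $I$.
Integrating the identity $f'^2=z^2\phi'^2+(\phi^2z)'z'$ by parts, we obtain $\mathcal Q_b(f)=\int_Iz^2\phi'^2\,\dd\theta$.
This is nonnegative, and vanishes only if $f$ is a multiple of $z$.
Conversely, linear functions of $b$ give equality by \eqref{eq:hill}.
For the last claim, add the inequalities for $\cos(\pi\theta/\alpha)$ and $\sin(\pi\theta/\alpha)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rigid}}

Normalize $\m[[0,1)^2]=1$, and let $\rho$ be the density of the absolutely continuous part of $\m$.
Integrals in $x$ are taken over $[0,1)^2$.

\smallskip
\textbf{Step 1.}
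We compare small and large balls.
By periodicity, $t\mapsto d(0,tz)$ is subadditive up to a constant.
Hence the stable norm $\|z\|:=\lim_{t\to\infty}d(0,tz)/t$ exists, uniformly for $|z|=1$, and $d(0,k)\ge\|k\|$ for $k\in\Z^2$.
Let $K$ be its unit ball and $\alpha:=|K|$.
Then $\m[B_x(r)]/r^2\to\alpha$ as $r\to\infty$, and the hypothesis gives
\begin{equation}\label{eq:BG}
\m[B_x(r)]\ge\alpha r^2\qquad\text{for all }x\in\R^2,\ r>0 .
\end{equation}
By Kirchheim's theorem \cite{Ki}, for almost every $x$ there is a norm with $d(x,x+z)=\|z\|_x+o(|z|)$.
Let $K_x$ be its unit ball.
Letting $r\downarrow0$ in \eqref{eq:BG}, we obtain
\begin{equation}\label{eq:density}
\rho(x)|K_x|\ge\alpha\qquad\text{for a.e.\ }x .
\end{equation}

\smallskip
\textbf{Step 2.}
We construct a family of $1$-Lipschitz functions.
Let $v$ be an area parametrization of $\partial K$ of speed $1$, and put $\ell_\theta:=\det(\cdot,v'(\theta))$.
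For $\theta\in[0,\alpha)$, define
\[
u_\theta(x):=\inf_{k\in\Z^2}\{\ell_\theta(k)+d(k,x)\},
\]
which is finite since $|\ell_\theta|\le\|\cdot\|$.
Extend the family by $u_{\theta+\alpha}:=-u_\theta$.
Each $u_\theta-\ell_\theta$ is periodic and, by the symmetry of $d$, each $u_\theta$ is $1$-Lipschitz.

Define $w_\theta(x)\in\R^2$ by $\dd u_\theta(x)=\det(\cdot,w_\theta(x))$.
It is bounded and jointly measurable, and
\begin{equation}\label{eq:w}
\max_{z\in K_x}\det(z,w_\theta(x))\le1\qquad\text{for a.e.\ }(\theta,x).
\end{equation}
The function $\det(w_\theta,w_\tau)$ is the Jacobian of $(u_\theta,u_\tau)$, and this map differs from $(\ell_\theta,\ell_\tau)$ by a periodic map.
Therefore
\begin{equation}\label{eq:null}
\int\det(w_\theta,w_\tau)\,\dd x=\det\bigl(v'(\theta),v'(\tau)\bigr).
\end{equation}

\smallskip
\textbf{Step 3.}
We apply the calibration argument of \cite{BI2}.
Consider the zonoid
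\[
Z_x:=\biggl\{\int_0^\alpha t(\theta)w_\theta(x)\,\dd\theta\ \bigg|\ t\text{ is measurable},\ |t|\le\frac12\biggr\}.
\]
Its area and its mixed area with $K_x$ are
\[
|Z_x|=\iint_{0<\theta<\tau<\alpha}|\det(w_\theta,w_\tau)|\,\dd\theta\,\dd\tau,\qquad
V(K_x,Z_x)=\int_0^\alpha\max_{z\in K_x}\det(z,w_\theta)\,\dd\theta\le\alpha .
\]
Minkowski's inequality states that $|K_x||Z_x|\le V(K_x,Z_x)^2$, and that equality for bodies with interior forces them to be homothetic (see \cite{Sc} for these facts).
Moreover,
\[
\iint_{0<\theta<\tau<\alpha}\det\bigl(v'(\theta),v'(\tau)\bigr)\,\dd\theta\,\dd\tau
=\int_0^\alpha\det\bigl(v'(\theta),v(\alpha)-v(\theta)\bigr)\,\dd\theta=\alpha .
\]
Together with \eqref{eq:null} and \eqref{eq:density}, this yields
\[
\alpha\le\int|Z_x|\,\dd x\le\int\frac{V(K_x,Z_x)^2}{|K_x|}\,\dd x\le\int\frac{\alpha^2}{|K_x|}\,\dd x\le\alpha\int\rho\,\dd x\le\alpha .
\]
Hence equality holds throughout.
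In particular, $\m=\rho\Leb^2$, and for almost every $x$ we have:
\begin{itemize}
\item $\rho(x)|K_x|=\alpha$ and $Z_x=\rho(x)K_x$;
\item equality holds in \eqref{eq:w} for almost every $\theta$;
\item $\det(w_\theta,w_\tau)\ge0$ for almost all $\theta<\tau<\theta+\alpha$.
\end{itemize}

For such $x$, put
\[
b_x(\theta):=-\frac12\int_\theta^{\theta+\alpha}w_\tau(x)\,\dd\tau\in Z_x .
\]
Then, for almost every $\theta$, we have $b_x'(\theta)=w_\theta(x)$ and
\[
\det(b_x,b_x')=\frac12\int_\theta^{\theta+\alpha}|\det(w_\tau,w_\theta)|\,\dd\tau=\max_{z\in Z_x}\det(z,w_\theta)=\rho(x).
\]
Thus $b_x$ takes its values in $\partial Z_x$.
Since $|Z_x|=\rho(x)\alpha$, it is an area parametrization of speed $\rho(x)$ and half-period $\alpha$.

\smallskip
\textbf{Step 4.}
We show that $b_x$ is a linear image of $v$.
Let $\varphi$ be continuous and $\alpha$-periodic, and let $b$ be an area parametrization of speed $\lambda$ and half-period $\alpha$.
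By \eqref{eq:hill},
\[
\det\bigl(b'(\theta),b'(\theta+h)\bigr)=\int_{(\theta,\theta+h]}\det\bigl(b(\tau),b'(\theta)\bigr)\,\mu_b(\dd\tau),
\]
and the integrand is $\lambda+O(h)$.
Hence
\[
\lim_{h\downarrow0}\frac1h\int_0^\alpha\varphi(\theta)\det\bigl(b'(\theta),b'(\theta+h)\bigr)\,\dd\theta=\lambda\int_{[0,\alpha)}\varphi\,\dd\mu_b .
\]
For $b=b_x$, the expression under the limit is bounded uniformly in $x$ and $h$, by the mass bound in Lemma~\ref{lm:wirt}.
Integrating in $x$ and using \eqref{eq:null}, we obtain
\[
\int\biggl(\int_{[0,\alpha)}\varphi\,\dd\mu_{b_x}\biggr)\rho(x)\,\dd x=\int_{[0,\alpha)}\varphi\,\dd\mu_v .
\]
Take $\varphi=f^2$, where $f$ is a coordinate of $v$.
Since $\int\rho\,\dd x=1$, it follows that
\[
\int\mathcal Q_{b_x}(f)\,\rho(x)\,\dd x=\mathcal Q_v(f)=0 .
\]
By Lemma~\ref{lm:wirt}, for almost every $x$ there is a linear map $L_x$ with $v=L_xb_x$.
Comparing the speeds gives $\det L_x=1/\rho(x)$.
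Therefore $P_x:=\rho(x)L_x$ satisfies
\begin{equation}\label{eq:P}
\det P_x=\rho(x),\qquad\dd u_\theta(x)=\ell_\theta\circ P_x\qquad\text{for a.e.\ }(\theta,x).
\end{equation}

\smallskip
\textbf{Step 5.}
Let $\Theta$ be the full-measure set of $\theta$ for which \eqref{eq:P} holds for almost every $x$.
Choose $\theta_1,\theta_2\in\Theta$ such that $\ell_{\theta_1}$ and $\ell_{\theta_2}$ are independent, and define $\Phi:\R^2\to\R^2$ by $\ell_{\theta_i}\circ\Phi=u_{\theta_i}$.
Then $\Phi$ is Lipschitz, $\Phi-\mathrm{id}$ is periodic, and $\dd\Phi_x=P_x$ almost everywhere.
Hence $\ell_\theta\circ\Phi-u_\theta$ is constant for every $\theta\in\Theta$.
By right-continuity, $\sup_{\theta\in\Theta}\ell_\theta=\|\cdot\|$, and so
\[
\|\Phi(x')-\Phi(x)\|\le d(x,x').
\]

The map $\Phi$ has degree one and Jacobian $\rho>0$.
Thus it is surjective, and $\Phi_\sharp\m=\Leb^2$.
The open set $W:=\{x'\mid\|\Phi(x')-\Phi(x)\|<r\}$ contains $B_x(r)$ and has measure $\alpha r^2$.
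By \eqref{eq:BG}, the open set $W\cap\{d(x,\cdot)>r\}$ is $\m$-negligible, and hence empty.
Since $x$ and $r$ are arbitrary, $d(x,x')\le\|\Phi(x')-\Phi(x)\|$.
Therefore $\Phi$ is the required isometry.
\qed

\begin{remark}[Further problems]
We do not know whether symmetric $\Z^n$-periodic $\CD(0,n)$-metrics on $\R^n$ are always flat when $n\ge3$.
Step~3 uses that every symmetric planar convex body is a zonoid, and this fails in higher dimensions.
Note also that all the spaces $X_g$ are bi-Lipschitz to $\R^n$.
Our examples therefore leave open both the rectifiability of general $\CD(K,N)$-spaces and the topological regularity of non-collapsed ones.
They show that, in the asymmetric setting, neither can be approached through the classical volume rigidity.
\end{remark}

\end{document}
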